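\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fvs}{\textnormal{\textsc{fvs}}}
\newcommand{\ed}{\textnormal{\textsc{ed}}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}

\title{A Short Proof of the Kernelization Dichotomy for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Dichotomy for Feedback Vertex Set}
\institute{}
\maketitle

\begin{abstract}
Dekker and Jansen determined the minor-closed classes $\G$ for which
\prob{Feedback Vertex Set} has a polynomial kernel in the size of a
$\G$-modulator: unless $\NP\subseteq\coNP/\poly$, they are the classes of
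bounded elimination distance to a forest. We give a short proof of this
theorem. The kernel comes from one exchange argument that is used twice. The
first use gives an exponential bound on the number of relevant components behind
a separator. This suffices to bound the blocking sets, after which the second
use gives a polynomial bound. For the lower bound, we replace the Excluded Grid
Theorem by an elementary argument. Neither direction uses treewidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of an NP-hard problem can often be shrunk considerably before it is
solved. Kernelization measures this effect in terms of a parameter $k$ of the
instance. A \emph{polynomial kernel} is a polynomial-time algorithm that turns
each instance into an equivalent one whose size is polynomial in $k$. The
smaller the parameter, the stronger this guarantee.

We consider \prob{Feedback Vertex Set}, which asks whether a graph $G$ can be
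turned into a forest by deleting at most $\ell$ vertices. It has a polynomial
kernel for the parameter $\ell$~\cite{thomasse}. Smaller parameters arise by
fixing a graph class $\G$ and taking the size of a \emph{$\G$-modulator}, that
is, a vertex set $X$ with $G-X\in\G$. For \prob{Vertex Cover}, such parameters
were studied by Jansen and Bodlaender~\cite{jb} and many others, until Bougeret,
Jansen and Sau~\cite{bjs} classified all minor-closed classes. Dekker and
Jansen~\cite{dj} then found the classification for \prob{Feedback Vertex Set}.

\begin{theorem}[Dekker and Jansen~\cite{dj}]\label{thm:main}
Assume $\NP\not\subseteq\coNP/\poly$. For a minor-closed graph class $\G$, the
following are equivalent.
\begin{enumerate}
\item \prob{Feedback Vertex Set}, parameterized by the size of a $\G$-modulator,
has a polynomial kernel.
\item The graphs in $\G$ have bounded elimination distance to a forest.
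\end{enumerate}
\end{theorem}

\paragraph{Our results.}
We give a simpler proof of Theorem~\ref{thm:main}. The difficult step of the
original kernel is a bound on the size of certain blocking
sets~\cite[Lemma~1]{dj}. Its proof prunes two kinds of labels in an elimination
tree. It needs an exchange argument for the inner nodes, and a marking procedure
and a duality between multiway cuts and path packings for the leaves. A further
exchange argument then shows that the kernel is correct.

We show that this last argument can do all the work. The blocking sets are
replaced by a statement about ordinary feedback vertex sets. Write $\fvs(H)$ for
the minimum size of a feedback vertex set of $H$, and $\ed(H)$ for the
elimination distance of $H$ to a forest. An edge $e$ of $H$ is \emph{critical}
if $\fvs(H-e)<\fvs(H)$.

\begin{lemma}\label{lem:main}
For every $\eta\ge0$ there is a constant $\gamma(\eta)=2^{\bigO(\eta^2)}$ with
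the following property. If $r$ is a vertex of a multigraph $H$ such that $H-r$
is connected and $\ed(H-r)\le\eta$, then at most $\gamma(\eta)$ critical edges
are incident with $r$.
\end{lemma}

The exchange argument shows that, after deleting any $k$ vertices, fewer than
$4^k$ components are joined to these vertices by a critical edge.
Lemma~\ref{lem:main} follows by $2\eta+1$ applications of the pigeonhole
principle. The kernel then needs only to compute $\fvs$ for graphs with a
modulator of size two, and the kernel for $\eta-1$ does this. So we need no
dynamic programming either.

For the lower bound, we prove directly that a graph of large elimination
distance contains a long chain of disjoint cycles. The original proof does this
through treewidth, grid embeddings of planar graphs and the Excluded Grid
Theorem.

Our proof of Theorem~\ref{thm:main} cites four results: Thomass\'e's kernel for
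the solution size, the lower bound of Dell and van Melkebeek for satisfiability,
Menger's theorem and the Erd\H{o}s--Szekeres theorem. The first two are also the
starting points of~\cite{dj}.

\paragraph{Related work.}
Several ingredients are taken from earlier papers. The kernel alternates between
discarding components and enlarging the modulator, as do those of Bougeret and
Sau~\cite{bs}, Jansen and Pieterse~\cite{jp}, and Dekker and Jansen~\cite{dj}.
The count in Lemma~\ref{lem:exchange} is essentially the one that justifies the
reduction rule in~\cite{dj}. What is new is its use in proving
Lemma~\ref{lem:main}. The role of blocking sets in kernelization is studied by
Hols, Kratsch and Pieterse~\cite{hkp} and by Ghazy, Greilhuber and
Hartmann~\cite{ggh}. Bougeret, Brandwein and Sau~\cite{bbs} extend the kernel to
other minor deletion problems. Their proof builds on the labeled minors
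of~\cite{jp} and is considerably more involved.

In the lower bound, the induction on the length of a longest chain follows
\cite{bjs,dj}. The idea of covering a family of connected subgraphs by one path,
cutting that path and applying Menger's theorem goes back to Birmel\'e, Bondy
and Reed~\cite{bbr}; see also Reed and Wood~\cite{rw}. The reduction from
satisfiability is that of~\cite{dj}, specialized to triangles and slightly
trimmed.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} proves
Lemma~\ref{lem:main} and gives the kernel. Section~\ref{sec:lower} gives the
lower bound and completes the proof of Theorem~\ref{thm:main}. We close with
some remarks in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected. They are simple, except in
Section~\ref{sec:upper}, where parallel edges are allowed and two parallel edges
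form a cycle. Loops never occur. A \emph{feedback vertex set} of $G$ is a set
$Y\subseteq V(G)$ such that $G-Y$ is a forest. Subdividing edges does not change
$\fvs(G)$, so a multigraph can be made simple with a linear increase in size.

Graph classes are nonempty, so a minor-closed class contains the graph without
vertices. As in~\cite{dj}, the modulator is part of the input. An instance is
thus a triple $(G,X,\ell)$ with $G-X\in\G$. Its parameter is $|X|$, and it asks
whether $\fvs(G)\le\ell$.

\subsection{Elimination distance}

The following notion is due to Bulian and Dawar~\cite{bd}.

\begin{definition}[Elimination distance to a forest]\label{def:ed}
We have $\ed(G)=0$ if and only if $G$ is a forest. For $\eta\ge1$, we have
$\ed(G)\le\eta$ if and only if every component $C$ of $G$ has a vertex $v$ with
$\ed(C-v)\le\eta-1$.
\end{definition}

Thus $\ed(G)$ is the maximum of $\ed(C)$ over the components $C$ of $G$.
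Deleting a vertex lowers $\ed(G)$ by at most one, so
\begin{equation}\label{eq:delete}
\ed(G)\le|S|+\ed(G-S)\qquad\text{for all }S\subseteq V(G).
\end{equation}
For fixed $\eta$, trying all vertices recursively tests $\ed(G)\le\eta$ in
polynomial time, and also finds the vertices $v$ of Definition~\ref{def:ed}.

\section{Kernelization upper bounds}\label{sec:upper}

We prove the exchange lemma in Section~\ref{sec:exchange}. It is used for
Lemma~\ref{lem:main} in Section~\ref{sec:mainlemma}, and again for the kernel in
Section~\ref{sec:kernel}.

\subsection{Additional preliminaries for Section~\ref{sec:upper}}
\label{sec:exchange}

In this subsection, $G$ is any graph and $X\subseteq V(G)$ is any set of $k$
vertices. Each component $C$ of $G-X$ satisfies
$\fvs(G)\ge\fvs(G-V(C))+\fvs(C)$. We call $C$ \emph{essential} if this
inequality is strict.

\begin{definition}[Blocking]\label{def:block}
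A set $Z\subseteq X$ \emph{blocks} a component $C$ of $G-X$ if, for every
minimum feedback vertex set $W$ of $C$, some tree of the forest $C-W$ is joined
to $Z$ by at least two edges of $G$.
\end{definition}

The empty set blocks nothing. If $Z$ blocks $C$, then so does every superset of
$Z$ in $X$. Let $C_Z$ be the graph obtained from $C$ by adding a new vertex $r$
and, for each edge $uz$ of $G$ with $u\in V(C)$ and $z\in Z$, one edge $ur$.

\begin{observation}\label{obs:block}
The set $Z$ blocks $C$ if and only if $\fvs(C_Z)>\fvs(C)$.
\end{observation}
\begin{proof}
A feedback vertex set of $C_Z$ of size at most $\fvs(C)$ must be a minimum
feedback vertex set $W$ of $C$. For such a set, $C_Z-W$ is a forest exactly when
no tree of $C-W$ has two edges to $r$. \qed
\end{proof}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Every essential component of $G-X$ is blocked by a set $Z\subseteq X$ that
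blocks at most $2k$ components of $G-X$.
\end{lemma}
\begin{proof}
Let $C$ be essential. Take a minimum feedback vertex set $Y$ of $G'=G-V(C)$, and
put $Z=X\setminus Y$.

Suppose that $Z$ does not block $C$. Then $C$ has a minimum feedback vertex set
$W$ such that each tree of $C-W$ has at most one edge to $Z$. The graph
$G-(Y\cup W)$ arises from the forest $G'-Y$ by attaching these trees, each by at
most one edge, so it is a forest. This gives $\fvs(G)\le\fvs(G')+\fvs(C)$, a
contradiction. Hence $Z$ blocks $C$. In particular, $Z\ne\emptyset$.

Every other component $D$ blocked by $Z$ is of one of two types.
\begin{itemize}
\item \emph{We have $|Y\cap V(D)|>\fvs(D)$.} There are at most $k$ such
components. Otherwise $X$, together with a minimum feedback vertex set of each
component of $G'-X$, would be a feedback vertex set of $G'$ smaller than $Y$.
\item \emph{We have $|Y\cap V(D)|=\fvs(D)$.} Then some tree of $D-Y$ has at
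least two edges to $Z$. Suppose there are $p$ such components. Choose one such
tree in each, and contract it to a vertex in the forest $G'-Y$. These $p$
vertices and $Z$ induce a forest with at least $2p$ edges. So $2p\le p+|Z|-1$,
and $p\le k-1$.
\end{itemize}
Including $C$, the set $Z$ blocks at most $1+k+(k-1)=2k$ components. \qed
\end{proof}

\begin{corollary}\label{cor:few}
Fewer than $4^k$ components of $G-X$ are joined to $X$ by a critical edge
of~$G$.
\end{corollary}
\begin{proof}
If a critical edge $e$ joins $C$ to $X$, then
\[
\fvs(G-V(C))+\fvs(C)\le\fvs(G-e)<\fvs(G),
\]
so $C$ is essential. Summing Lemma~\ref{lem:exchange} over the nonempty subsets
of $X$ shows that there are at most $2k(2^k-1)<4^k$ essential components. \qed
\end{proof}

\subsection{Proof of the main lemma}\label{sec:mainlemma}

By Corollary~\ref{cor:few}, whichever vertex we delete next, some remaining
component keeps a constant fraction of the critical edges at $r$. We use this
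freedom first to reach a tree, and then to collect too many vertices of an
optimal solution inside that tree.

\begin{proof}[of Lemma~\ref{lem:main}]
Put $q=4^{2\eta+2}$ and $\gamma(\eta)=2q^{2\eta+1}$. Color the critical edges at
$r$ red, and suppose that there are more than $\gamma(\eta)$ of them. At most
two red edges join $r$ to any one vertex, since an edge with two parallel copies
is not critical. Fix a red edge $e$ and a minimum feedback vertex set $Y$ of
$H-e$. As $|Y|<\fvs(H)$, we have $r\notin Y$.

For $i=0,\dots,2\eta+1$ we construct a set $X_i$ of $i+1$ vertices, including
$r$, and a component $C_i$ of $H-X_i$ such that
\begin{equation}\label{eq:red}
\text{more than $2q^{2\eta+1-i}$ red edges end in $C_i$.}
\end{equation}
Any such $C_i$ meets $Y$. Indeed, it has two red edges other than $e$, and
together with a path in $C_i$ they form a cycle of $H-e$.

Start with $X_0=\{r\}$ and $C_0=H-r$. For $i\le2\eta$, let $v_i$ be \emph{any}
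vertex of $C_i$, and put $X_{i+1}=X_i\cup\{v_i\}$. The components of $C_i-v_i$
are components of $H-X_{i+1}$. By Corollary~\ref{cor:few}, red edges end in
fewer than $4^{i+2}\le q$ of them. So the red edges ending in $C_i$ fall into at
most $q$ groups: one for $v_i$, and one for each of these components. Some group
has more than $2q^{2\eta-i}\ge2$ edges. It is not the group of $v_i$, so it
belongs to a component $C_{i+1}$ of $C_i-v_i$ that satisfies~\eqref{eq:red}.

It remains to choose the vertices $v_i$. For $i<\eta$, use
Definition~\ref{def:ed} to choose $v_i$ with $\ed(C_i-v_i)\le\eta-i-1$. Then
$C_\eta$ is a tree. For $\eta\le i\le2\eta$, choose $v_i\in Y\cap V(C_i)$. Since
$C_{2\eta+1}$ also meets $Y$, the tree $C_\eta$ contains at least $\eta+2$
vertices of $Y$. But every cycle that meets $C_\eta$ also meets $X_\eta$, which
has only $\eta+1$ vertices. Hence $(Y\setminus V(C_\eta))\cup X_\eta$ is a
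feedback vertex set of $H-e$ smaller than $Y$, a contradiction. \qed
\end{proof}

\subsection{Kernelization algorithm}\label{sec:kernel}

Let $\ed(G-X)\le\eta$, and write $k=|X|$ and $\gamma=\gamma(\eta)$. Call a set
$Z\subseteq X$ \emph{rare} if $|Z|\le\gamma$ and $Z$ blocks at most $2k$
components of $G-X$. The kernel rests on the following sharpening of
Lemma~\ref{lem:exchange}.

\begin{lemma}\label{lem:rare}
Every essential component of $G-X$ is blocked by a rare set.
\end{lemma}

We first derive the kernel. Its base case is Thomass\'e's
theorem~\cite{thomasse}: in polynomial time, a pair $(G,\ell)$ can be reduced to
an equivalent instance of \prob{Feedback Vertex Set} of size polynomial in
$\ell$.

\begin{theorem}\label{thm:kernel}
For every fixed $\eta\ge0$ there is a polynomial-time algorithm that, given
$(G,X,\ell)$ with $\ed(G-X)\le\eta$, outputs a pair $(G',\ell')$ of size
polynomial in $|X|$ such that $\fvs(G)\le\ell$ if and only if
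$\fvs(G')\le\ell'$.
\end{theorem}
\begin{proof}
We use induction on $\eta$. If $\eta=0$, then $X$ is a feedback vertex set. The
answer is clear unless $0\le\ell<|X|$, and in that case we apply Thomass\'e's
theorem.

Let $\eta\ge1$. In each component $C$ of $G-X$, find a vertex $v_C$ with
$\ed(C-v_C)\le\eta-1$. For any $Z\subseteq X$ we have $C_Z-\{r,v_C\}=C-v_C$. So
the algorithm for $\eta-1$, run with the modulator $\{r,v_C\}$, reduces each
question ``$\fvs(C_Z)\le j$?'' to an instance of constant size. We can therefore
compute $\fvs(C_Z)$, and in particular $\fvs(C)=\fvs(C_\emptyset)$, in
polynomial time. There are at most $(k+1)^\gamma$ sets $Z\subseteq X$ of size at
most $\gamma$. By Observation~\ref{obs:block}, we can thus list the rare sets,
and the components they block, in polynomial time.

Apply the following rule as long as possible, recomputing the rare sets after
each application.
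\begin{quote}
If no rare set blocks a component $C$ of $G-X$, then delete $C$ and decrease
$\ell$ by $\fvs(C)$.
\end{quote}
By Lemma~\ref{lem:rare}, such a component is not essential, so the rule
preserves the answer. When the rule no longer applies, every component is
blocked by a rare set, so at most $2k(k+1)^\gamma$ components remain. Add their
vertices $v_C$ to $X$. The resulting set $X'$ has size polynomial in $k$, and
$\ed(G-X')\le\eta-1$. The algorithm for $\eta-1$ finishes the reduction. \qed
\end{proof}

It remains to prove Lemma~\ref{lem:rare}.

\begin{proof}[of Lemma~\ref{lem:rare}]
Let $C$ be essential, and let $Z$ be the set given by Lemma~\ref{lem:exchange}.
Then $\fvs(C_Z)>\fvs(C)$. Delete edges at $r$ from $C_Z$, one at a time, as long
as this inequality can be maintained. In the resulting graph $H$, every edge at
$r$ is critical, and $H-r=C$. By Lemma~\ref{lem:main}, at most $\gamma$ edges at
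$r$ remain. Each comes from an edge of $G$ with an end in $Z$. Let $Z'$ be the
set of these ends, so $|Z'|\le\gamma$. Since $H$ is a subgraph of $C_{Z'}$, the
set $Z'$ blocks $C$. Since $Z'\subseteq Z$, it blocks at most $2k$ components.
\qed
\end{proof}

As noted in~\cite{dj}, it does not matter much that $X$ is given. The graphs
with $\ed\le\eta$ form a minor-closed class that excludes a planar graph, so a
minimum modulator to this class can be approximated within a constant factor in
polynomial time~\cite{gupta}.

\section{Kernelization lower bounds}\label{sec:lower}

All graphs in this section are simple.

\subsection{Additional preliminaries for Section~\ref{sec:lower}}

We need two classical theorems.
\begin{itemize}
\item \emph{Menger's theorem}~\cite{menger}. For $L,R\subseteq V(G)$ and
$s\ge0$, either some set of at most $s$ vertices meets every path from $L$ to
$R$, or there are $s+1$ vertex-disjoint such paths. They can be chosen without
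inner vertices in $L\cup R$.
\item \emph{The Erd\H{o}s--Szekeres theorem}~\cite{es}. Every sequence of
$s^2+1$ distinct numbers has a monotone subsequence of length $s+1$.
\end{itemize}

\begin{definition}[Chains and necklaces]
A \emph{chain} of length $t$ in $G$ is a sequence $B_1,\dots,B_t$ of
vertex-disjoint connected subgraphs, each containing a cycle, such that $G$ has
an edge between $B_i$ and $B_{i+1}$ for every $i<t$. The maximum length of a
chain in $G$ is denoted by $\nu(G)$.

A \emph{necklace} of length $m$ consists of disjoint triangles $a_ib_ic_i$ for
$1\le i\le m$ and edges $d_ib_{i+1}$ for $1\le i<m$. Here $d_i=b_i$ for all $i$
in a necklace of the \emph{first kind}, and $d_i=c_i$ for all $i$ in a necklace
of the \emph{second kind}.
\end{definition}

\subsection{Proof setup}

The lower bound is the combination of two lemmas.

\begin{lemma}\label{lem:necklaces}
A minor-closed class of unbounded elimination distance to a forest contains all
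necklaces of one of the two kinds.
\end{lemma}

\begin{lemma}\label{lem:reduction}
Let $\G$ be a minor-closed class that contains all necklaces of one kind. If
\prob{Feedback Vertex Set} has a polynomial kernel in the size of a
$\G$-modulator, then $\NP\subseteq\coNP/\poly$.
\end{lemma}

\subsection{Graph families with unbounded elimination distance}

We first show that a few vertices meet all longest chains.

\begin{lemma}\label{lem:hit}
If $G$ is connected and $\nu(G)=t\ge1$, then $\nu(G-S)<t$ for some set $S$ of at
most $2(2t+1)^2+1$ vertices.
\end{lemma}
\begin{proof}
For each chain of length $t$, take the subgraph of $G$ induced by all its
vertices. Let $\mathcal B$ be the family of these connected subgraphs. We need a
small set that meets every member of $\mathcal B$.

\emph{Any two members intersect.} Otherwise there are disjoint chains
$A_1,\dots,A_t$ and $B_1,\dots,B_t$. Take a shortest path between them, say from
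$A_i$ to $B_j$, and add its interior to $A_i$. By reversing the chains if
necessary, we may assume $i,j\ge(t+1)/2$. Then $A_1,\dots,A_i,B_j,\dots,B_1$ is
a chain of length at least $t+1$, which is impossible.

\emph{Some path meets all members.} Take a depth-first search tree of $G$. Every
edge of $G$ joins a vertex to one of its ancestors. Hence each connected
subgraph has a top vertex, which is an ancestor of all its other vertices. Two
members of $\mathcal B$ share a vertex, so their tops are comparable. All tops
therefore lie on one path $P=p_1\dots p_n$ starting at the root. For
$0\le i\le n$, put $L_i=\{p_1,\dots,p_i\}$ and $R_i=\{p_{i+1},\dots,p_n\}$.

\emph{For each $i$, a set $S_i$ of at most $(2t+1)^2$ vertices meets all paths
from $L_i$ to $R_i$.} We take $S_0=S_n=\emptyset$. If the claim fails for
another $i$, then Menger's theorem gives $(2t+1)^2+1$ disjoint paths from $L_i$
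to $R_i$ with no inner vertex on $P$. By the Erd\H{o}s--Szekeres theorem, they
include paths $Q_1,\dots,Q_{2t+2}$ whose ends appear in this order on $L_i$, and
in this order or its reverse on $R_i$. For $1\le j\le t+1$, the paths $Q_{2j-1}$
and $Q_{2j}$ form a cycle with one subpath of $P$ in $L_i$ and one in $R_i$.
These $t+1$ cycles are disjoint. Extending each along $L_i$ until just before
the next one gives a chain of length $t+1$, which is impossible.

Now let $i$ be the least index such that every member of $\mathcal B$ that
avoids $S_i$ also avoids $R_i$. The index $n$ has this property and $0$ does
not, so $i$ exists and $i\ge1$. By minimality, some $A\in\mathcal B$ avoids
$S_{i-1}$ and meets $R_{i-1}$. Put $S=S_{i-1}\cup S_i\cup\{p_i\}$, and suppose
that some $B\in\mathcal B$ avoids $S$. Then $B$ avoids $R_i$ and $p_i$, so it
meets $L_{i-1}$. The connected graph $A\cup B$ thus contains a path from
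$L_{i-1}$ to $R_{i-1}$ that avoids $S_{i-1}$, a contradiction. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:necklaces}]
A graph with $\nu(G)=0$ is a forest. Applying Lemma~\ref{lem:hit}
and~\eqref{eq:delete} to each component, we obtain by induction on $\nu(G)$ that
\[
\ed(G)\le\sum_{t=1}^{\nu(G)}\bigl(2(2t+1)^2+1\bigr).
\]
So for every $m$, some graph in the class has a chain of length $2m+2$. Keep
only the subgraphs of this chain and one linking edge between each two
consecutive ones. Contract each subgraph onto one of its cycles, and then to a
triangle.

In each of the $2m$ inner triangles, the two linking edges end either in the
same vertex or in different vertices. Choose $m$ triangles that agree in this
respect. Delete everything before the first and after the last of them, and
contract the part between two consecutive chosen triangles to a single edge. The
result is a necklace of length $m$, and it belongs to the class.

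One of the two kinds occurs for infinitely many $m$. A necklace contains all
shorter necklaces of its kind as subgraphs, so the lemma follows. \qed
\end{proof}

\subsection{Lower bound reduction}

We use the following theorem of Dell and van Melkebeek~\cite{dvm}. Let $d\ge3$
and $\varepsilon>0$. Suppose that a polynomial-time algorithm maps each $d$-CNF
formula on $n$ variables to an instance of some fixed problem, of
$\bigO(n^{d-\varepsilon})$ bits, that is a yes-instance exactly when the formula
is satisfiable. Then $\NP\subseteq\coNP/\poly$.

\begin{proof}[of Lemma~\ref{lem:reduction}]
Let $\varphi$ be a CNF formula on $n$ variables, without empty clauses. By
repeating literals, we may assume that each clause has length at least two. Let
$w$ be the total length of the clauses. Build a graph $G$ as follows.
\begin{enumerate}
\item For each variable $x$, create a gadget: a clique on
$x,x',\bar x,\bar x'$, together with a new common neighbor of the ends of each
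of the four edges between $\{x,x'\}$ and $\{\bar x,\bar x'\}$. Each literal
$\lambda$ now has two adjacent vertices $\lambda$ and $\lambda'$.
\item Create one vertex $r$.
\item For each clause $\lambda_1\vee\dots\vee\lambda_m$, create a necklace of
length $m$, of the kind contained in $\G$. Join $r$ to $b_1$ and $d_m$, and join
each $a_i$ to $\lambda_i$ and $\lambda_i'$.
\end{enumerate}
Let $X$ consist of the $8n+1$ vertices from the first two steps. Then $G-X$ is a
subgraph of a necklace of length $w$ of the same kind, so $G-X\in\G$. We claim
that $\varphi$ is satisfiable if and only if $\fvs(G)\le2n+w$.

Given a satisfying assignment, delete $\lambda$ and $\lambda'$ for every true
literal $\lambda$. In each clause pick a true literal $\lambda_j$, and delete
$b_j$ and all $a_i$ with $i\ne j$. This removes $2n+w$ vertices. What remains of
a variable gadget is a tree with no edge to the rest of the graph. What remains
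of a necklace is a forest. Each of its trees has at most one edge to $r$,
because every path from $b_1$ to $d_m$ in the necklace contains $b_j$. Hence no
cycle remains.

Conversely, let $Y$ be a feedback vertex set with $|Y|\le2n+w$. It contains at
least two vertices of each of the $n$ cliques and at least one of each of the
$w$ triangles $a_ib_ic_i$. So it contains exactly these numbers of vertices, and
no others. In the gadget of $x$, the four added triangles force $Y$ to cover the
edges of the cycle $x\,\bar x\,x'\,\bar x'$. Thus $Y$ meets the gadget in
$\{x,x'\}$ or in $\{\bar x,\bar x'\}$. Set $x$ to true in the first case and to
false in the second.

For each clause, the vertex $r$ and the vertices $b_i,d_i$ of its necklace form
a cycle. As $r\notin Y$, some $b_i$ or $d_i$ lies in $Y$, and then
$a_i\notin Y$. Since $Y$ meets the triangle $a_i\lambda_i\lambda_i'$, the
literal $\lambda_i$ is true. This proves the claim.

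A kernel of $\bigO(|X|^c)$ bits, with $c\ge2$ an integer, would now map
$(c+1)$-CNF formulas to equivalent instances of $\bigO(n^c)$ bits. By the
theorem of Dell and van Melkebeek, $\NP\subseteq\coNP/\poly$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Suppose that $\ed(G)\le\eta$ for all $G\in\G$. Then Theorem~\ref{thm:kernel}
applies to every instance. Make its output graph simple by subdividing edges,
and take the whole vertex set as the new modulator. This is a polynomial kernel.

If the elimination distance is unbounded on $\G$, then
Lemmas~\ref{lem:necklaces} and~\ref{lem:reduction} rule out a polynomial kernel
unless $\NP\subseteq\coNP/\poly$. \qed
\end{proof}

\section{Conclusion and discussion}\label{sec:discussion}

The positive side of the dichotomy follows from one exchange lemma. Applied to
separators of constant size, it bounds the number of critical edges at a vertex.
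Applied to the modulator, it then yields the kernel. The blocking set lemma of
Dekker and Jansen~\cite[Lemma~1]{dj} is itself a consequence of
Lemma~\ref{lem:main}. To see this, join a new vertex $r$ by two edges to each
vertex of their set $S$ and by one edge to each vertex of their set $T$. Then
delete edges at $r$ as in the proof of Lemma~\ref{lem:rare}, and keep the
vertices of $S$ and $T$ that are still adjacent to $r$.

Dekker and Jansen also prove a lower bound for deleting other biconnected planar
minors~\cite[Theorem~2]{dj}. It is not needed for Theorem~\ref{thm:main}, and we
have not reproved it. It would be interesting to know whether the double use of
an exchange lemma can also shorten the kernels for general
$\mathcal F$-\prob{Minor Free Deletion} in~\cite{jp,bbs}.

\begin{thebibliography}{99}

\bibitem{bbr}
Birmel\'e, E., Bondy, J.A., Reed, B.A.: Brambles, prisms and grids. In: Graph
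Theory in Paris, pp. 37--44. Birkh\"auser (2007)

\bibitem{bbs}
Bougeret, M., Brandwein, E., Sau, I.: Kernelization dichotomies for hitting
minors under structural parameterizations. In: STACS 2026. LIPIcs, vol. 364, pp.
17:1--17:19 (2026). Full version: arXiv:2512.13210

\bibitem{bjs}
Bougeret, M., Jansen, B.M.P., Sau, I.: Bridge-depth characterizes which
minor-closed structural parameterizations of vertex cover admit a polynomial
kernel. SIAM J. Discrete Math. \textbf{36} (2022)

\bibitem{bs}
Bougeret, M., Sau, I.: How much does a treedepth modulator help to obtain
polynomial kernels beyond sparse graphs? Algorithmica \textbf{81} (2019)

\bibitem{bd}
Bulian, J., Dawar, A.: Fixed-parameter tractable distances to sparse graph
classes. Algorithmica \textbf{79} (2017)

\bibitem{dj}
Dekker, D.J.C., Jansen, B.M.P.: Kernelization for feedback vertex set via
elimination distance to a forest. Discrete Appl. Math. \textbf{346} (2024).
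Statement numbers refer to arXiv:2206.04387

\bibitem{dvm}
Dell, H., van Melkebeek, D.: Satisfiability allows no nontrivial sparsification
unless the polynomial-time hierarchy collapses. J. ACM \textbf{61}(4) (2014)

\bibitem{es}
Erd\H{o}s, P., Szekeres, G.: A combinatorial problem in geometry. Compositio
Math. \textbf{2}, 463--470 (1935)

\bibitem{ggh}
Ghazy, A., Greilhuber, J., Hartmann, T.A.: Exploring minimal blocking sets for
kernelization lower bounds for $\mathcal F$-minor deletion. In: IPEC 2026. Full
version: arXiv:2610.18719

\bibitem{gupta}
Gupta, A., Lee, E., Li, J., Manurangsi, P., W{\l}odarczyk, M.: Losing treewidth
by separating subsets. In: SODA 2019

\bibitem{hkp}
Hols, E.-M.C., Kratsch, S., Pieterse, A.: Elimination distances, blocking sets,
and kernels for vertex cover. SIAM J. Discrete Math. \textbf{36} (2022)

\bibitem{jb}
Jansen, B.M.P., Bodlaender, H.L.: Vertex cover kernelization revisited: upper
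and lower bounds for a refined parameter. Theory Comput. Syst. \textbf{53}
(2013)

\bibitem{jp}
Jansen, B.M.P., Pieterse, A.: Polynomial kernels for hitting forbidden minors
under structural parameterizations. Theor. Comput. Sci. \textbf{841} (2020)

\bibitem{menger}
Menger, K.: Zur allgemeinen Kurventheorie. Fund. Math. \textbf{10}, 96--115
(1927)

\bibitem{rw}
Reed, B.A., Wood, D.R.: Polynomial treewidth forces a large grid-like-minor.
European J. Combin. \textbf{33}(3), 374--379 (2012)

\bibitem{thomasse}
Thomass\'e, S.: A $4k^2$ kernel for feedback vertex set. ACM Trans. Algorithms
\textbf{6}(2) (2010)

\end{thebibliography}

\end{document}
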